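\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\ip}[2]{\langle #1 \vert #2 \rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\band}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{THEOREM}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}

\begin{document}

\title{Quantum Walks with Rest States and Absorbing Boundaries:\\
An Exact Solution for Every Coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the two-boundary absorption problem for quantum walks on a line with one
left-moving state, one right-moving state and any number of rest states. The coin is an
arbitrary unitary matrix, and the boundaries and the initial state are arbitrary as well.
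The absorbing probabilities are explicit finite sums over points of the unit circle that
depend only on the coin. Such formulas were previously known for two state coins and for
the three state Grover coin. We determine which coins obey a linear fractional recurrence,
show that a weak perturbation which destroys localization sends half of the trapped
probability to each boundary, and prove that a remote second boundary increases absorption
at the first for every coin that both transmits and reflects. We also obtain an exact
absorbing probability for Grover walks between two walls in every dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quantum walks were introduced in~\cite{aharonov} as coherent counterparts of random walks.
They now serve both as algorithmic tools and as models of transport; see~\cite{venegas}
for a review. On a line, the simplest extension of the two state walk lets the walker rest.
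With the Grover coin, part of this three state walker stays near its starting point
forever~\cite{inui}. Such localization occurs only for special coins~\cite{stefanak}.

The study of absorbing boundaries began with the Hadamard walk. Ambainis et
al.~\cite{ambainis} showed that a boundary next to the walker absorbs it with probability
$2/\pi$, and that a very distant second boundary raises this value to $1/\sqrt2$. They also
stated a conjectural linear fractional recurrence in the distance between the boundaries.
After further work~\cite{konno,bach}, it was proved by Bach and Borisov~\cite{borisov}.
Wang et al.~\cite{wang} found the analogous recurrence for the three state Grover walk,
\begin{equation}\label{eq:wang}
P_{N+1}=\frac{2+3P_N}{3+4P_N}.
\end{equation}
They asked for the limit of a distant single boundary, and for formulas that cover
arbitrary coin states. Kuklinski and Kon~\cite{kk} proved recurrences in the lattice size
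and in the starting position for general two state coins and for the three state Grover
coin. They gave a partial calculation for Grover walks with absorbing walls in higher
dimensions. For two state coins, Ammara et al.~\cite{ammara} recently derived closed
formulas for large systems, and Gao et al.~\cite[Appendix H]{gao} gave an absorption formula
for every coin and every initial density operator. We know of no closed formula for a
general three state coin. In this paper we allow every coin and any number of rest states.

We start with one boundary. We find the generating function for every coin, and the limit
of the absorbing probability as the boundary recedes. For the Grover coin we evaluate this
limit in closed form for all coin states, which answers the first question of~\cite{wang}.

We then turn to two boundaries. Our main result, Theorem~\ref{thm:main}, gives the left
absorbing, right absorbing and trapping probabilities for every coin, every pair of
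boundaries and every initial state, including states spread over many sites. It shows that
Equation~\eqref{eq:wang} is a special case of the law
$P_N=\sum_\zeta\mu_\zeta\tanh\kappa_\zeta\tanh(N\kappa_\zeta)$, and that a linear fractional
recurrence can fail already for real three state coins. It also shows how trapped
probability is released when the coin is perturbed. Because the number of rest states is
unrestricted, the theorem applies to walls in $\mathbb Z^D$. For the planar Grover walk we
obtain a finite sum of radicals that tends to $2/3$. As far as we recall, this limiting
value was already suggested in~\cite{kk} on numerical grounds; we claim the exact formula and
the proof.

Several of our tools are borrowed. Matrix-valued generating functions for monitored walks
appear in~\cite{bourgain}, and transfer matrices are standard for periodic
media~\cite{molchanov,simanek}. The weights $\mu_\zeta$ form a Clark measure~\cite{clark}.
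The idea of reducing the absorption integral to a few residues is due to Bach and
Borisov~\cite{borisov} and was reused in~\cite{wang,kk}, each time through a partial
fraction identity for the walk at hand. The new ingredient here is a local conservation
law, Equation~\eqref{eq:current}, which replaces these identities for all coins and states.

Section~\ref{sec:def} fixes the model. Sections~\ref{sec:one} and~\ref{sec:two} state the
results for one and two boundaries, and Section~\ref{sec:end} concludes. The longer proofs
are in the appendices.

\section{Definitions}\label{sec:def}

\subsection{Walks with rest states}

The coin space is
$\mathcal H_C=\mathbb C\ket L\oplus\mathcal S\oplus\mathbb C\ket R$, where the space
$\mathcal S$ of rest states has finite dimension $s\ge0$. Let $\Pi_S$ be the orthogonal
projection onto $\mathcal S$. One step of the walk on $\ell^2(\mathbb Z)\otimes\mathcal H_C$
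is $U=S(I\otimes C)$, where $C$ is unitary and
$$
S=\sum_j\ket{j-1}\bra j\otimes\ket L\bra L+\ket j\bra j\otimes\Pi_S
+\ket{j+1}\bra j\otimes\ket R\bra R .
$$
The three state Grover walk has $\mathcal S=\mathbb C\ket S$ and
$$
C_G=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix}.
$$

The eigenvectors of $C$ that lie in $\mathcal S$ span a subspace which decouples from the
walk and never moves. We discard it, so without loss of generality \emph{$C$ has no
eigenvector in $\mathcal S$}. Then $\Pi_SC$ has spectral radius less than $1$. Indeed, an
eigenvector of $\Pi_SC$ with a unimodular eigenvalue lies in $\mathcal S$, and a comparison
of norms shows that it is an eigenvector of $C$.

\subsection{Walks with boundaries}

Place boundaries at $-M$ and $N$, where $M,N\ge1$. The case $N=\infty$ is the walk with one
boundary. After each step we measure whether the walker is on a boundary, and we stop if it
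is. The surviving state evolves by the compression $W$ of $U$ to the sites $-M<j<N$. For an
initial state $\ket\psi=\sum_j\ket j\ket{\psi_j}$ on these sites, define
$$
P_{M,N}=\sum_{t\ge1}|\bra{-M,L}UW^{t-1}\ket\psi|^2,\qquad
Q_{M,N}=\sum_{t\ge1}|\bra{N,R}UW^{t-1}\ket\psi|^2,\qquad
O_{M,N}=\lim_{t\to\infty}\|W^t\psi\|^2 .
$$
These are the left absorbing, right absorbing and trapping probabilities. The last two are
used only for finite $N$. Mixed states follow by linearity. By Parseval's identity,
\begin{equation}\label{eq:parseval}
P_{M,N}=\frac1{2\pi}\int_0^{2\pi}|f_{M,N}(e^{i\theta})|^2d\theta,\qquad
f_{M,N}(z)=\sum_{t\ge1}\bra{-M,L}UW^{t-1}\ket\psi z^t .
\end{equation}

\subsection{Leaving a single site}

Let $\iota:\mathbb C^2\to\mathcal H_C$ send the standard basis to $\ket L,\ket R$, and put
$$
E(z)=z\,\iota^*C(1-z\Pi_SC)^{-1},\qquad
\begin{pmatrix}u_j\\v_j\end{pmatrix}=E\psi_j,\qquad
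\Sigma=E\iota=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad \Delta=ad-bc .
$$
Thus $u_j$ and $v_j$ generate the amplitudes with which $\psi_j$ first leaves its site to
the left and to the right. The entries $a,d$ describe transmission through a site, and $b,c$
describe reflection. We also need the vectors
$$
\xi(z)=(1-z\Pi_SC)^{-1}\ket L,\qquad \eta(z)=(1-z\Pi_SC)^{-1}\ket R .
$$
They are linearly independent, since $\iota^*\xi=(1,0)^T$ and $\iota^*\eta=(0,1)^T$. All
these functions are rational and have no poles in $|z|\le1$.

\begin{proposition}\label{prop:site}
Let $C_S$ be the compression of $C$ to $\mathcal S$. Then
\begin{equation}\label{eq:delta}
\Delta(z)=z^2\det C\;\frac{\det(C_S^*-z)}{\det(1-zC_S)},
\end{equation}
which is a Blaschke product of degree $s+2$. For $|z|=1$ the matrix $\Sigma$ is unitary, and
\begin{gather}
\Delta\bar a=d,\qquad \Delta\bar d=a,\qquad \Delta\bar b=-c,\qquad \Delta\bar c=-b,
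\label{eq:conj}\\
a\bar u_j+c\bar v_j=\ip{\psi_j}{\xi},\qquad b\bar u_j+d\bar v_j=\ip{\psi_j}{\eta},
\label{eq:dual}\\
z\Delta'/\Delta=\|\xi\|^2+\|\eta\|^2,\qquad za'=a\|\xi\|^2+b\ip{\eta}{\xi}.
\label{eq:deriv}
\end{gather}
\end{proposition}

The proof is in Appendix~\ref{app:gf}. The equation $\Delta(\zeta)=1$ therefore has $s+2$
simple roots, all on the unit circle. We call them the \emph{nodes} of the coin and give
them the weights $\mu_\zeta=1/|\Delta'(\zeta)|$. By Equation~\eqref{eq:deriv} we have
$\zeta\Delta'(\zeta)=1/\mu_\zeta$, so
\begin{equation}\label{eq:clark}
\frac1{1-\Delta(z)}=1+\sum_\zeta\mu_\zeta\frac z{\zeta-z}.
\end{equation}
Letting $z\to\infty$ shows that $\sum_\zeta\mu_\zeta=1$. We call a point $\tau$ of the unit
circle a \emph{trapping point} if $a(\tau)=0$ and $\Delta(\tau)=-1$.

For the Grover coin,
\begin{equation}\label{eq:grover}
a=d=\frac{z(z-1)}{3+z},\qquad b=c=\frac{2z(1+z)}{3+z},\qquad
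\Delta=-\frac{z^2(1+3z)}{3+z}.
\end{equation}
Its nodes are $-1$, with weight $1/4$, and $\omega_\pm=(1\pm2\sqrt2\,i)/3$, with weight
$3/8$ each. Its only trapping point is $1$.

\section{One Boundary}\label{sec:one}

In this section the walker starts at the origin, and we write $u=u_0$ and $v=v_0$.

\subsection{Generating functions}

\begin{theorem}\label{thm:half}
Let $\lambda=\frac12\big(1+\Delta+\sqrt{(1+\Delta)^2-4ad}\,\big)$ with $\lambda(0)=1$. Put
$l=a/\lambda$ and $r=b/(\lambda-\Delta)$. Then
$$
f_{M,\infty}=l^{M-1}(u+lrv).
$$
For the coin states $\ket L$ and $\ket R$ this equals $l^M$ and $l^{M-1}r$. Moreover
$\lambda=1-cr$, and $|r|\le1$ in the unit disk.
\end{theorem}

The derivation is in Appendix~\ref{app:gf}.

\subsection{Arbitrary boundary}

Only propagating waves reach a distant boundary. Their frequencies form the \emph{band}
$$
\band=\{z=e^{i\theta}:\ |1+\Delta(z)|<2|a(z)|\}.
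$$

\begin{theorem}\label{thm:far}
For every coin, $P_{M,\infty}$ is nonincreasing in $M$ and tends to
$\frac1{2\pi}\int_\band|u+lrv|^2d\theta$. For the Grover coin and
$\psi_0=(\alpha,\beta,\gamma)^T$ in the basis $\ket L,\ket S,\ket R$, the limit is
$\psi_0^*\Lambda\psi_0$, where
$$
\Lambda=\begin{pmatrix}
m_0&-m_0-m_1&-m_0-3m_1-m_2\\
-m_0-m_1&-2m_1&-m_1-m_2\\
-m_0-3m_1-m_2&-m_1-m_2&m_2
\end{pmatrix},
$$
$$
m_0=1-\frac{\theta_0}\pi,\qquad m_1=\frac{\theta_0-2\sqrt2}{2\pi},\qquad
m_2=\frac{10\sqrt2-7\theta_0}{4\pi},\qquad \theta_0=\arccos(-1/3).
$$
\end{theorem}

The proof is in Appendix~\ref{app:far}. The limits for $\ket L$, $\ket S$ and $\ket R$ are
about $0.3918$, $0.2921$ and $0.0611$. The corresponding limit for two state walks was found
in~\cite{bach}.

\section{Two Boundaries}\label{sec:two}

There are now $n=M+N-1$ interior sites, and the initial state is arbitrary. Site $j$ has
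$p_j=M+j-1$ interior sites on its left and $q_j=N-j-1$ on its right.

\subsection{Generating functions}

Define $F_0=0$, $G_0=1$ and
\begin{equation}\label{eq:FG}
F_{k+1}=G_k+\Delta F_k,\qquad G_{k+1}=G_k-bcF_k,
\end{equation}
and put
$$
X_j=G_{q_j+1}u_j+abF_{q_j}v_j,\qquad Y_j=G_{p_j+1}v_j+cdF_{p_j}u_j .
$$

\begin{proposition}\label{prop:finite}
The generating functions for left and right absorption are
$\sum_ja^{p_j}X_j/G_n$ and $\sum_jd^{q_j}Y_j/G_n$.
\end{proposition}

The derivation is in Appendix~\ref{app:gf}. At a node we write $\rho=|b|$. There
$bc=-\rho^2$, so the recursion is solved by
\begin{equation}\label{eq:FGnode}
G_k=\frac{(1+\rho)^k+(1-\rho)^k}2\ge1,\qquad F_k=\frac{(1+\rho)^k-(1-\rho)^k}{2\rho},
\end{equation}
with $F_k=k$ if $\rho=0$.

\subsection{Arbitrary boundaries}

The integral in Equation~\eqref{eq:parseval} can be evaluated from the nodes and the
trapping points alone.

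\begin{theorem}\label{thm:main}
For every coin, all $M,N\ge1$ and every initial state,
\begin{align}
P_{M,N}&=\sum_\zeta\mu_\zeta\Big(\sum_j|u_j(\zeta)|^2+\Theta(\zeta)\Big)-\frac12O_{M,N},
\label{eq:P}\\
Q_{M,N}&=\sum_\zeta\mu_\zeta\Big(\sum_j|v_j(\zeta)|^2-\Theta(\zeta)\Big)-\frac12O_{M,N}.
\label{eq:Q}
\end{align}
Here $\zeta$ runs over the $s+2$ nodes and, with all functions evaluated at $\zeta$,
\begin{align}
\Theta={}&\frac{\rho^2}{G_n}\sum_j\Big[G_{p_j+1}F_{q_j}|v_j|^2-F_{p_j}G_{q_j+1}|u_j|^2
-2F_{p_j}F_{q_j}\re(ab\,\bar u_jv_j)\Big]\nonumber\\
&+\frac2{G_n}\re\sum_{j<k}\bar b\,a^{k-j-1}\bar Y_jX_k .\label{eq:Theta}
\end{align}
The trapping probability is a sum over the trapping points,
\begin{equation}\label{eq:O}
O_{M,N}=\sum_\tau\frac1{J_n}\Big[\sum_jJ_{p_j+1}J_{q_j}|w_j|^2
+2\re\sum_{j<k}(-\varepsilon)^{k-j}J_{p_j+1}J_{q_k}\bar w_jw_k\Big].
\end{equation}
In this formula $-M<j,k<N-1$ and, with all functions evaluated at $\tau$,
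$$
w_j=\ip{\xi}{\psi_j}+\bar c\ip{\eta}{\psi_{j+1}},\qquad
\varepsilon=\bar c\ip{\eta}{\xi},\qquad
J_0=0,\quad J_1=1,\quad J_{k+1}=|\Delta'|J_k-|\varepsilon|^2J_{k-1}.
$$
\end{theorem}

We prove the theorem in Appendix~\ref{app:main}. If the walker starts at one site, the
second line of Equation~\eqref{eq:Theta} is absent and each node contributes a single term.
For a three state coin the nodes are the roots of one cubic, whatever $M$ and $N$ are.

Our first application is the quantity in Equation~\eqref{eq:wang}.

\begin{corollary}\label{cor:tanh}
Let $P_N$ denote $P_{1,N}$ for the initial state $\ket{0,R}$. Define
$\kappa_\zeta\in[0,\infty]$ by $\tanh\kappa_\zeta=|b(\zeta)|$. Then
\begin{equation}\label{eq:tanh}
P_N=\sum_\zeta\mu_\zeta\tanh\kappa_\zeta\,\tanh(N\kappa_\zeta),\qquad
\lim_{N\to\infty}P_N=\sum_\zeta\mu_\zeta|b(\zeta)| .
\end{equation}
There is a linear fractional map $\phi$ with $P_{N+1}=\phi(P_N)$ for all $N\ge1$ if and only
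if the numbers $|b(\zeta)|$ take at most one value in the open interval $(0,1)$.
\end{corollary}

\begin{proof}
Here $u_0=b$, $v_0=d$ and $p_0=0$. Nothing is trapped, because $\ip{\xi}{R}=0$. Since
$F_N=G_N+adF_{N-1}$, a node contributes
$\rho^2+\rho^2|d|^2F_{N-1}/G_N=\rho^2F_N/G_N$. This gives Equation~\eqref{eq:tanh}.

Let $\kappa_1<\dots<\kappa_m$ be the distinct finite positive values of $\kappa_\zeta$. Then
$P_N=g(N)$, where $g(t)=g_0+\sum_ig_i\tanh(\kappa_it)$ and $g_1,\dots,g_m>0$. If $m\le1$,
the addition formula for $\tanh$ provides $\phi$.

Conversely, suppose that $\phi$ exists and $m\ge2$. Clear the denominators in
$g(t+1)=\phi(g(t))$. We obtain a finite sum of exponentials with real exponents that
vanishes at all positive integers, and hence identically. The relation therefore holds for
complex $t$. Both $t_0=i\pi/(2\kappa_m)$ and $\bar t_0$ are poles of $g$, so
$g(1+t_0)=\phi(\infty)=g(1+\bar t_0)$, and this number is real. However, the imaginary part
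of $\tanh(\kappa_i(1+t_0))$ has the sign of $\sin(\pi\kappa_i/\kappa_m)$. It is positive for
$i<m$ and zero for $i=m$, which is a contradiction.
\end{proof}

A two state coin has constant $|b|$ on the circle, so it always obeys such a recurrence. For
the Grover coin, $b(-1)=0$ and $|b(\omega_\pm)|=2\sqrt2/3$. Hence
$P_N=\tanh(N\kappa)/\sqrt2$ with $\tanh\kappa=2\sqrt2/3$, which gives
Equation~\eqref{eq:wang}. In contrast, the coin
$$
\frac14\begin{pmatrix}3&2&\sqrt3\\-2&0&2\sqrt3\\-\sqrt3&2\sqrt3&-1\end{pmatrix}
$$
has $\Delta=z^3$ and $b=\sqrt3\,z(1+z)/4$. At its nodes $|b|$ takes the values $\sqrt3/2$
and $\sqrt3/4$, so it obeys no linear fractional recurrence.

The trapping probability enters Equations~\eqref{eq:P} and~\eqref{eq:Q} with the same factor
$1/2$. This has the following consequence.

\begin{corollary}\label{cor:release}
Fix $M$, $N$ and $\psi$. If coins $C_k$ without trapping points converge to $C$, then
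$$
P_{M,N}(C_k)\to P_{M,N}(C)+\tfrac12O_{M,N}(C),\qquad
Q_{M,N}(C_k)\to Q_{M,N}(C)+\tfrac12O_{M,N}(C).
$$
\end{corollary}

\begin{proof}
The nodes are simple and $G_n\ge1$ at each of them. The sums over nodes are therefore
continuous in the coin, while $O_{M,N}(C_k)=0$.
\end{proof}

The released probability is thus shared equally, even when the walker starts much closer to
one boundary. As an example, the coin $\operatorname{diag}(1,e^{i\varphi},1)C_G$ has the
one-site matrix $e^{-i\varphi}\Sigma(e^{i\varphi}z)$, with $\Sigma$ as in
Equation~\eqref{eq:grover}. It has no trapping point for $0<|\varphi|<\pi$, so the corollary
applies as $\varphi\to0$. Jumps of splitting probabilities caused by dark states have also
been found in monitored continuous-time walks~\cite{singh}.

We next write out the Grover case for an arbitrary coin state, which is the second question
of~\cite{wang}. This special case overlaps with the results of~\cite{kk}. Trapping in Grover
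walks with sinks is studied for general graphs in~\cite{kss}.

\begin{corollary}\label{cor:grover}
Start the Grover walk in $\alpha\ket{0,L}+\beta\ket{0,S}+\gamma\ket{0,R}$. Put
$A=2\alpha+\beta$ and $B=\beta+2\gamma$. Define integers by
$T_k+2\sqrt2\,Z_k=(3+2\sqrt2)^k$ and by $K_0=0$, $K_1=1$, $K_{k+1}=10K_k-K_{k-1}$. Then
\begin{align*}
O_{M,N}={}&\frac{K_MK_{N-1}|A|^2+K_{M-1}K_N|B|^2-2K_{M-1}K_{N-1}\re(\bar AB)}{K_n},\\
P_{M,N}={}&\frac{|\alpha-\beta|^2}3+\frac{|B|^2}6-\frac{O_{M,N}}2\\
&+\frac2{9T_n}\Big[T_MZ_{N-1}\big(|\gamma-\beta|^2+2|A|^2\big)
-Z_{M-1}T_N\big(|\alpha-\beta|^2+2|B|^2\big)\\
&\qquad\quad+8Z_{M-1}Z_{N-1}\big(2|\alpha|^2-2|\gamma|^2-\re[\bar\beta(\alpha-\gamma)]\big)\Big].
\end{align*}
\end{corollary}

\begin{proof}
We have $u_0=a\alpha+b\gamma+2z\beta/(3+z)$, and $v_0$ follows by exchanging $\alpha$ and
$\gamma$. At the node $-1$ we get $\rho=0$ and $u_0=\alpha-\beta$. At $\omega_\pm$ we get
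$a=-1/3$, $b=\pm2\sqrt2\,i/3$, $G_k=3^{-k}T_k$, $F_k=3^{1-k}Z_k$ and
$$
3u_0=\beta-\alpha\pm i\sqrt2B,\qquad 3v_0=\beta-\gamma\pm i\sqrt2A .
$$
At $\tau=1$ we get $c=1$, $\xi=\ket L+\frac12\ket S$ and $\eta=\ket R+\frac12\ket S$. Hence
$w_0=A/2$, $w_{-1}=B/2$, $\varepsilon=1/4$ and $J_k=4^{1-k}K_k$. Substitute these values in
Theorem~\ref{thm:main}.
\end{proof}

For the state $\ket{0,R}$ this gives $P_{2,1}=13/85$, $P_{2,2}=16/99$ and $O_{2,2}=40/99$,
in agreement with the decimals tabulated in~\cite{wang}. By Corollary~\ref{cor:release}, a
vanishingly small phase on the rest state raises $P_{2,2}$ from $16/99$ to $36/99$.

\subsection{A remote second boundary}

The inequalities $1/\sqrt2>2/\pi$ of~\cite{ambainis} and $1/\sqrt2>0.6693$ of~\cite{wang}
are instances of a general law.

\begin{theorem}\label{thm:remote}
Suppose that neither $a$ nor $b$ vanishes identically. For every $M$ and every initial state
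at the origin,
$$
\lim_{N\to\infty}P_{M,N}-P_{M,\infty}
=\frac1{2\pi}\int_\band\frac{|r|^2(1-|r|^2)}{1+|r|^2}\,\frac{|Y_0|^2}{|a|^{2M}}\,d\theta .
$$
This difference is strictly positive if and only if the walker can reach site $1$, that is,
if and only if $Q_{M,1}>0$.
\end{theorem}

The proof is in Appendix~\ref{app:remote}.

\subsection{Absorbing walls}

The Grover walk on $\mathbb Z^D$ has coin states $\ket{\pm e_1},\dots,\ket{\pm e_D}$ and a
coin with entries $1/D-\delta_{ij}$. Its shift sends $\ket{x,\pm e_i}$ to
$\ket{x\pm e_i,\pm e_i}$. Put absorbing walls at $x_1=-1$ and $x_1=N$, and start in
$\ket{0,+e_1}$. Let $P^{(D)}_N$ be the probability of absorption at $x_1=-1$. After a Fourier
transform along the walls, the $2D-2$ transverse directions become rest states, and
Corollary~\ref{cor:tanh} applies.

\begin{theorem}\label{thm:wall}
Let $\vartheta_m=(2m-1)\pi/(2N)$. For all $D\ge2$ and $N\ge1$,
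\begin{equation}\label{eq:wall}
P_N^{(D)}=\frac1N\sum_{m=1}^N\int_{[0,\pi]^{D-1}}
\Big[1+\sum_{j=2}^D\frac{\sin^2\vartheta_m}{1+\cos\vartheta_m\cos k_j}\Big]^{-1}
\frac{dk_2\cdots dk_D}{\pi^{D-1}} .
\end{equation}
In the plane,
$$
P_N^{(2)}=1-\frac1N\sum_{m=1}^N\frac{\sin\vartheta_m}{\sqrt{3+\sin^2\vartheta_m}},\qquad
\lim_{N\to\infty}P_N^{(2)}=\frac23 .
$$
As $D\to\infty$, we have $\lim_{N\to\infty}P_N^{(D)}=2\ln D/(\pi D)+O(1/D)$.
\end{theorem}

The proof is in Appendix~\ref{app:wall}.

\section{Conclusion}\label{sec:end}

We have treated absorption for walks with one moving state in each direction and any number
of rest states. With one boundary, the limit of a receding boundary is an integral over the
band, and for the Grover coin this integral is elementary.

With two boundaries, all three probabilities are determined by the nodes and the trapping
points of the coin. The known linear fractional recurrences correspond to nodes that share
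one nontrivial reflection strength. The same formula describes the release of trapped
probability and the absorption of Grover walks by walls.

Two problems remain. Our conservation law uses the fact that each bond carries one amplitude
in each direction, and we do not know a substitute for walks with several. We also have no
elementary evaluation of the one-boundary integral for a general coin.

\appendix

\section{Derivation of the Generating Functions}\label{app:gf}

\begin{proof}[Proof of Proposition~\ref{prop:site}]
The Schur complement of the block $zC_S-1$ in $zC-\Pi_S$ is $\Sigma$. Hence
$$
\Delta\det(zC_S-1)=\det(zC-\Pi_S)=\det C\,\det(z-C^*\Pi_S)=z^2\det C\,\det(z-C_S^*).
$$
This is Equation~\eqref{eq:delta}. It is a Blaschke product because the eigenvalues of $C_S$
lie in the open unit disk.

Let $V=(1-z\Pi_SC)^{-1}\iota$, the matrix with columns $\xi$ and $\eta$. Then
$V=\iota+\Pi_SV$ and
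$$
zCV=\iota\Sigma+\Pi_SV .
$$
Let $|z|=1$. Taking Gram matrices of both sides gives $\Sigma^*\Sigma=1$, and
$\Sigma^*=\Sigma^{-1}$ is Equation~\eqref{eq:conj}. Multiplying the display by $\bar zC^*$
gives $(1-\bar zC^*\Pi_S)V=\bar zC^*\iota\Sigma$, that is, $V=E^*\Sigma$. This is
Equation~\eqref{eq:dual}. Finally,
$z\Sigma'=z\iota^*C(1-z\Pi_SC)^{-2}\iota=EV=\Sigma V^*V$. Equation~\eqref{eq:deriv} follows
from $\Delta'/\Delta=\operatorname{tr}(\Sigma^{-1}\Sigma')$ and from the upper left entry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Write $(1-zW)^{-1}\ket\psi=\sum_j\ket j\ket{\Psi_j}$. Let $x_j=z\bra LC\ket{\Psi_j}$ and
$y_j=z\bra RC\ket{\Psi_j}$ be the amplitudes leaving site $j$, and set $x_N=y_{-M}=0$. The
two generating functions are $x_{1-M}$ and $y_{N-1}$. The definition of $W$ gives
$\Psi_j=\psi_j+x_{j+1}\ket L+y_{j-1}\ket R+z\Pi_SC\Psi_j$. Therefore
\begin{gather}
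\Psi_j=(1-z\Pi_SC)^{-1}\psi_j+x_{j+1}\xi+y_{j-1}\eta,\label{eq:Psi}\\
x_j=ax_{j+1}+by_{j-1}+u_j,\qquad y_j=cx_{j+1}+dy_{j-1}+v_j .\label{eq:system}
\end{gather}
Since $\Sigma(0)=0$, this system has a unique solution near $z=0$.

Equation~\eqref{eq:FG} gives $F_{k+1}=G_{k+1}+adF_k$. It also shows that
$G_{p+1}G_q-bcF_{p+1}F_q$ is symmetric in $p$ and $q$. Hence $G_pG_q-bcF_pF_q$ depends only
on $p+q$, and it equals $G_{p+q}$. Combining the two identities, we get
\begin{equation}\label{eq:add}
G_{p+q+1}=G_{p+1}G_{q+1}-abcdF_pF_q .
\end{equation}

By linearity we may suppose that $\psi$ is supported at one site $k$. We claim that
\begin{equation}\label{eq:green}
\begin{aligned}
G_nx_j&=a^{k-j}G_{p_j}X_k,& G_ny_{j-1}&=c\,a^{k-j}F_{p_j}X_k&&(j\le k),\\
G_ny_j&=d^{j-k}G_{q_j}Y_k,& G_nx_{j+1}&=b\,d^{j-k}F_{q_j}Y_k&&(j\ge k).
\end{aligned}
\end{equation}
The boundary conditions hold because $F_0=0$. For $j<k$, Equation~\eqref{eq:system} reduces
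to $G_p=G_{p+1}+bcF_p$ and $F_{p+1}=G_{p+1}+adF_p$. For $j=k$, its first half reduces to
$G_{p_k+1}X_k-abF_{q_k}Y_k=G_nu_k$, which follows from Equation~\eqref{eq:add}. The other
cases are mirror images. This proves the claim, and the proposition is its value at the two
ends.
\end{proof}

We record two more consequences of Equation~\eqref{eq:FG}. By the Cayley--Hamilton theorem,
$F_k$ and $G_k$ satisfy the linear recurrence with characteristic equation
\begin{equation}\label{eq:char}
\lambda^2-(1+\Delta)\lambda+ad=0 .
\end{equation}
On the unit circle $bc=-\Delta|b|^2$, so each step multiplies $|G_k|^2-|bF_k|^2$ by $|a|^2$.
Thus
\begin{equation}\label{eq:flux}
|G_k|^2=|a|^{2k}+|bF_k|^2\qquad(|z|=1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
The Taylor coefficients of $x_j$ and $y_j$ are bounded by $\|\psi\|$, and each is
independent of $N$ once $N$ is large. So these functions converge in the open disk to their
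one-boundary counterparts.

For $M=1$ and the state $\ket{0,R}$, the generating function is $r_N=bF_N/G_N$. By
Equation~\eqref{eq:flux} and the maximum principle, $|r_N|\le1$ in the disk. Let $r$ be its
limit. Then $G_{N+1}/G_N=1-cr_N$ tends to $\lambda=1-cr$. This function has no zero in the
open disk, satisfies $\lambda(0)=1$, and solves Equation~\eqref{eq:char}. The identity
$r_{N+1}(1-cr_N)=b+\Delta r_N$ gives $r=b/(\lambda-\Delta)$. Now let $N\to\infty$ in
$f_{M,N}=a^{M-1}(G_Nu+abF_{N-1}v)/G_{M+N-1}$ to obtain the stated formula. The special cases
follow from $a+lrc=l(\lambda+cr)=l$ and from the definition of $r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:far}}\label{app:far}

If $a\equiv0$, then $l=0$ and $\band$ is empty, so the first claim is clear. Otherwise put
$\nu=\lambda/(|a|\sqrt\Delta)$ on the unit circle. Since $ad=\Delta|a|^2$,
Equation~\eqref{eq:char} shows that $\nu+1/\nu$ is real with modulus $|1+\Delta|/|a|$. This
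modulus equals $2$ at only finitely many points, because the rational function
$(1+\Delta)^2-4ad$ equals $1$ at the origin.

We have $|l|=1/|\nu|$. Also $|l|\le1$ almost everywhere, since the mean of $|l|^{2M}$ is a
probability for every $M$. Hence $|l|=1$ on $\band$ and $|l|<1$ almost everywhere else. The
first claim now follows from Theorem~\ref{thm:half} by dominated convergence.

For the Grover coin, Equations~\eqref{eq:grover} and~\eqref{eq:char} and the relation
$r(1-cr-\Delta)=b$ give
$$
l+\frac1l=\frac{1+\Delta}a=-4-6\cos\theta,\qquad r+\frac1r=\frac{1-\Delta}b=3\cos\theta-1 .
$$
The band is therefore $-1<\cos\theta<-1/3$. On it $r$ is real, $|l|=1$ and
$\re l=-3-r-1/r$.

Let $f_S$ be the generating function for $M=1$ and the coin state $\ket S$. The vector
$2\ket{0,L}+\ket{0,S}+\ket{1,S}+2\ket{1,R}$ is fixed by $U$, so its generating function
vanishes. This reads $2l+f_S+l(f_S+2r)=0$, so $f_S=-2l(1+r)/(1+l)$. On the band we obtain
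$$
|f_S|^2=-2r,\qquad \re(\bar lf_S)=-1-r,\qquad \re(\bar f_Sr)=-r-r^2,\qquad
\re(\bar lr)=-1-3r-r^2 .
$$
The imaginary parts are odd in $\theta$, because all Taylor coefficients are real. This
gives $\Lambda$ with $m_j=\frac1{2\pi}\int_\band r^jd\theta$.

The value of $m_0$ is immediate. The functions $r$ and $r^2$ have mean zero on the circle,
since $r(0)=0$. For $|\theta|\le\theta_0$ we have $|r|=1$ and $2\re r=3\cos\theta-1$. Hence
$$
m_1=-\frac1\pi\int_0^{\theta_0}\frac{3\cos\theta-1}2\,d\theta,\qquad
m_2=-\frac1\pi\int_0^{\theta_0}\Big[\frac{(3\cos\theta-1)^2}2-1\Big]d\theta .
$$
With $\sin\theta_0=2\sqrt2/3$ these are the stated values. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We use the amplitudes $x_j,y_j$ of Appendix~\ref{app:gf}. Define the rational function
$$
\Phi=\sum_j\Phi_j,\qquad
\Phi_j=\ip{\psi_j}{\xi}\,x_{j+1}-\big(d\ip{\psi_j}{\xi}-c\ip{\psi_j}{\eta}\big)x_j .
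$$
It is analytic in $|z|<1$, and $\Phi(0)=0$. On the unit circle, Equation~\eqref{eq:dual}
gives
\begin{equation}\label{eq:Phi}
\Phi_j=(a\bar u_j+c\bar v_j)x_{j+1}-\Delta\bar u_jx_j .
\end{equation}
We need three preliminary results.

\begin{proposition}\label{prop:current}
At all but finitely many points of the unit circle,
$|f_{M,N}|^2=2\re\dfrac{\Phi}{1-\Delta}$.
\end{proposition}

\begin{proof}
To the bond between sites $j-1$ and $j$ attach the quantity
$$
\mathcal K_j=(1-\Delta)|x_j|^2-c\,x_j\bar y_{j-1}-b\,\bar x_jy_{j-1}.
$$
We claim that
\begin{equation}\label{eq:current}
\mathcal K_j-\mathcal K_{j+1}=\Phi_j-\Delta\bar\Phi_j .
\end{equation}
In particular, $\mathcal K$ is conserved across every site where $\psi_j=0$. By
Equations~\eqref{eq:Phi} and~\eqref{eq:conj},
$$
\Phi_j-\Delta\bar\Phi_j=(a\bar u_j+c\bar v_j)x_{j+1}-\Delta\bar u_jx_j
-(du_j-bv_j)\bar x_{j+1}+u_j\bar x_j .
$$
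Equation~\eqref{eq:system} and the unitarity of $\Sigma$ express the four coefficients as
\begin{align*}
a\bar u_j+c\bar v_j&=a\bar x_j+c\bar y_j-\bar x_{j+1},&
\Delta\bar u_j&=\Delta\bar x_j-d\bar x_{j+1}+c\bar y_{j-1},\\
du_j-bv_j&=dx_j-by_j-\Delta x_{j+1},&
u_j&=x_j-ax_{j+1}-by_{j-1}.
\end{align*}
After substitution, the terms $a\bar x_jx_{j+1}$ and $dx_j\bar x_{j+1}$ cancel. What remains
is $\mathcal K_j-\mathcal K_{j+1}$, which proves the claim.

The boundary conditions give $\mathcal K_{1-M}=(1-\Delta)|f_{M,N}|^2$ and $\mathcal K_N=0$.
Summing Equation~\eqref{eq:current} over $j$ yields
$(1-\Delta)|f_{M,N}|^2=\Phi-\Delta\bar\Phi$. Divide by $1-\Delta$ and use
$-\Delta/(1-\Delta)=1/(1-\bar\Delta)$.
\end{proof}

The operator $W$ is a contraction on a finite-dimensional space. It is therefore the
orthogonal sum of a unitary operator and an operator of spectral radius less than $1$. For
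$|\tau|=1$, let $\Pi_\tau$ be the orthogonal projection onto $\ker(1-\tau W)$. Then
\begin{equation}\label{eq:spectral}
O_{M,N}=\sum_\tau\|\Pi_\tau\psi\|^2,\qquad
\lim_{z\to\tau}(1-z/\tau)(1-zW)^{-1}=\Pi_\tau .
\end{equation}

\begin{proposition}\label{prop:trap}
We have $\Pi_\tau=0$ unless $\tau$ is a trapping point. Equation~\eqref{eq:O} holds, and at
a trapping point $\lim_{z\to\tau}(1-z/\tau)\Phi(z)=\|\Pi_\tau\psi\|^2$.
\end{proposition}

\begin{proof}
Let $\chi=\tau W\chi\ne0$. Put $\hat x_j=\tau\bra LC\ket{\chi_j}$,
$\hat y_j=\tau\bra RC\ket{\chi_j}$ and $\hat x_N=\hat y_{-M}=0$. These numbers satisfy
Equation~\eqref{eq:system} at $z=\tau$ with $u_j=v_j=0$. As in Equation~\eqref{eq:Psi},
$\chi_j=\hat x_{j+1}\xi+\hat y_{j-1}\eta$. Since $\|W\chi\|=\|\chi\|$, we also have
$\hat x_{1-M}=\hat y_{N-1}=0$.

If $a(\tau)\ne0$, solving the system from left to right gives $\chi=0$. So $a=d=0$ at
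$\tau$, and the system becomes $\hat x_j=b\hat y_{j-1}$, $\hat y_j=c\hat x_{j+1}$. A nonzero
solution requires $bc=1$, that is, $\Delta(\tau)=-1$. It also follows that $\chi$ is a
combination of the linearly independent vectors
$$
\chi^{(j)}=\ket j\ket\xi+c\ket{j+1}\ket\eta,\qquad -M<j<N-1 .
$$
Conversely, at a trapping point $\tau C\xi=\Pi_S\xi+c\ket R$ and
$\tau C\eta=\Pi_S\eta+b\ket L$, so $\tau U\chi^{(j)}=\chi^{(j)}$. These vectors are thus a
basis of the range of $\Pi_\tau$.

Their Gram matrix $\Gamma$ is tridiagonal of size $n-1$. Its diagonal entries are
$\|\xi\|^2+\|\eta\|^2=|\Delta'(\tau)|$, and its upper entries are $\varepsilon$. Its leading
minor of order $k$ is $J_{k+1}$, so Cramer's rule gives
$$
(\Gamma^{-1})_{jk}=(-\varepsilon)^{k-j}J_{p_j+1}J_{q_k}/J_n\qquad(j\le k).
$$
Since $w_j=\ip{\chi^{(j)}}{\psi}$, we have $\|\Pi_\tau\psi\|^2=w^*\Gamma^{-1}w$. This is
Equation~\eqref{eq:O}.

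Finally take $\chi=\Pi_\tau\psi$. By Equation~\eqref{eq:spectral},
$(1-z/\tau)x_j\to\hat x_j$. Using $d(\tau)=0$ and $c\hat x_j=\hat y_{j-1}$, we find
$$
(1-z/\tau)\Phi\to\sum_j\big(\ip{\psi_j}{\xi}\hat x_{j+1}+\ip{\psi_j}{\eta}\hat y_{j-1}\big)
=\ip{\psi}{\chi}=\|\Pi_\tau\psi\|^2 .
$$
\end{proof}

\begin{proposition}\label{prop:node}
At every node, $-\Phi=\sum_j|u_j|^2+\Theta$.
\end{proposition}

\begin{proof}
At a node $d=\bar a$, $c=-\bar b$ and $G_n\ge1$, so Equation~\eqref{eq:green} can be
evaluated there. The numbers $F_k$ and $G_k$ are real, and
$-\Phi_j=\bar u_jx_j-(a\bar u_j-\bar b\bar v_j)x_{j+1}$. We compute the contribution to
$-G_n\Phi_j$ of the amplitudes generated at site $k$. Write $p=p_j$ and $q=q_j$.

For $k>j$ the contribution is
$$
a^{k-j-1}X_k\big[a(G_p-G_{p+1})\bar u_j+\bar bG_{p+1}\bar v_j\big]
=\bar b\,a^{k-j-1}\bar Y_jX_k ,
$$
because $G_{p+1}-G_p=\rho^2F_p$. For $k<j$ it is
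$$
b\,\bar a^{j-k-1}Y_k\big[(F_{q+1}-|a|^2F_q)\bar u_j+\bar a\bar bF_q\bar v_j\big]
=b\,\bar a^{j-k-1}Y_k\bar X_j .
$$
Together these give the second line of Equation~\eqref{eq:Theta}. For $k=j$ the contribution
is
\begin{align*}
&\bar u_jG_pX_j-(ab\,\bar u_j-\rho^2\bar v_j)F_qY_j\\
&\qquad=(G_pG_{q+1}+|ab|^2F_pF_q)|u_j|^2+\rho^2G_{p+1}F_q|v_j|^2
-2\rho^2F_pF_q\re(ab\,\bar u_jv_j).
\end{align*}
By Equation~\eqref{eq:add}, the coefficient of $|u_j|^2$ equals $G_n-\rho^2F_pG_{q+1}$. This
gives the remaining terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:trap}, the only poles of $\Phi$ in the closed disk are simple poles
at trapping points, where $1-\Delta=2$. With Equation~\eqref{eq:clark} we obtain
$$
\frac{\Phi(z)}{1-\Delta(z)}=\sum_\zeta\mu_\zeta\Phi(\zeta)\frac z{\zeta-z}
+\frac12\sum_\tau\|\Pi_\tau\psi\|^2\frac z{\tau-z}+h(z),
$$
where $h$ is analytic on the closed disk and $h(0)=0$. All coefficients are real, by
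Proposition~\ref{prop:node}. For distinct points $z,z_0$ of the unit circle we have
$2\re[z/(z_0-z)]=-1$. Proposition~\ref{prop:current} therefore gives, almost everywhere on
the circle,
$$
|f_{M,N}|^2=-\sum_\zeta\mu_\zeta\Phi(\zeta)-\frac12O_{M,N}+2\re h .
$$
The last term has mean zero. Equation~\eqref{eq:P} now follows from
Equation~\eqref{eq:parseval} and Proposition~\ref{prop:node}.

Reflecting the line reverses the order of the sites and exchanges $a\leftrightarrow d$,
$b\leftrightarrow c$, $u\leftrightarrow v$, $p\leftrightarrow q$ and $X\leftrightarrow Y$.
The nodes and their weights are unchanged. Since $d=\bar a$ and $c=-\bar b$ at a node,
$\Theta$ changes sign. This gives Equation~\eqref{eq:Q}.
\end{proof}

\section{Proof of Theorem~\ref{thm:remote}}\label{app:remote}

The proof averages a rapidly oscillating integrand, as is done for two state walks
in~\cite{ammara}. We first check two facts about the band.

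The band is not empty. Otherwise the rational function $ad/(1+\Delta)^2$, which is analytic
in the open disk and equals $|a|^2/|1+\Delta|^2$ on the circle, would be real and bounded on
the circle. It would then be constant, and hence zero, contrary to $a\not\equiv0$.

The function $a$ has no zero on the closure of the band. At such a zero the inequality
$|1+\Delta|<2|a|$ on $\band$ would force $\Delta=-1$ and $|\Delta'|\le2|a'|$. By
Equation~\eqref{eq:deriv} this says $\|\xi\|^2+\|\eta\|^2\le2|\ip{\eta}{\xi}|$, which is
impossible for linearly independent vectors.

Now let $x_j,y_j$ be the one-boundary amplitudes. Passing to the limit in
Equation~\eqref{eq:green} gives $x_N=r(d/\lambda)^{N-1}Y_0/\lambda^M$. On the sites
$-M<j<N$, these amplitudes solve the two-boundary system with the additional source
$(u_{N-1},v_{N-1})=(ax_N,cx_N)$. Hence
$$
h_N:=f_{M,\infty}-f_{M,N}=\frac{a^n}{G_n}\,r\Big(\frac d\lambda\Big)^{N-1}\frac{Y_0}{\lambda^M}.
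$$
The functions $h_N$ are bounded in $L^2(d\theta/2\pi)$ and vanish at the origin to order at
least $n$. They therefore tend weakly to zero, and
$P_{M,N}=P_{M,\infty}+\|h_N\|^2+o(1)$.

The roots of Equation~\eqref{eq:char} are $\lambda$ and $\tilde\lambda=\lambda\nu^{-2}$, with
$\nu$ as in Appendix~\ref{app:far}. Almost everywhere off the band, $\nu=\pm e^t$ with
$t>0$, and $|F_n|=|a|^{n-1}\sinh(nt)/\sinh t$. By Equation~\eqref{eq:flux}, $|a^n/G_n|$
decreases with $n$. Also $|d/\lambda|<1$. So $|h_N|$ decreases to zero there and is
dominated by $|h_1|$. This part of the circle contributes nothing in the limit.

On the band, put $\varrho=(1-\lambda)/(1-\tilde\lambda)$. Since
$(1-\lambda)(1-\tilde\lambda)=bc$, we have, wherever $b\ne0$,
$$
\varrho=\frac{cr^2}b,\qquad
\varrho+2+\frac1\varrho=\frac{(1-\Delta)^2}{bc}=\frac{4-|1+\Delta|^2}{|b|^2}>4 .
$$
Hence $\varrho=|r|^2\in(0,1)$. Solving the recurrence with $G_0=G_1=1$ gives
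$G_n=\lambda^n(1-\varrho\nu^{-2n})/(1-\varrho)$. Since $|\lambda|=|a|=|d|$ on the band,
$$
|h_N|^2=\frac{\varrho\,|Y_0|^2}{|a|^{2M}}\cdot\frac{1-\varrho}{1+\varrho}
\sum_{m\in\mathbb Z}\varrho^{|m|}\nu^{2nm}.
$$
The sum of the absolute values of the terms is $\varrho|Y_0|^2/|a|^{2M}$, which is bounded on
the band. We may therefore integrate and pass to the limit term by term. The function
$\nu^2=\lambda^2/(ad)$ is analytic and nonconstant on each arc of $\band$. Away from its
isolated critical points, its argument can serve as the integration variable. By the
Riemann--Lebesgue lemma, the terms with $m\ne0$ tend to zero. The term $m=0$ is the stated
integral.

The integral is positive unless the rational function $Y_0$ vanishes identically. By
Proposition~\ref{prop:finite} with $N=1$, this happens exactly when $Q_{M,1}=0$. \qed

\section{Proof of Theorem~\ref{thm:wall}}\label{app:wall}

By Plancherel's theorem, $P_N^{(D)}$ is the average of $P_N$ over the transverse momenta
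$k_2,\dots,k_D$. For fixed momenta, the coin is the Grover coin followed by the phases
$e^{\pm ik_j}$ on the $2D-2$ rest states. For almost all momenta these phases are distinct.
Then the coin has no eigenvector in $\mathcal S$. Indeed, the entries of such a vector would
sum to zero, so it would be an eigenvector of the diagonal phase matrix. It would then have
exactly one nonzero entry, which is a contradiction.

We first compute $\Sigma$. Let $\sigma$ be $1/D$ times the sum of the entries of $\eta$. A
rest entry with phase $e^{\pm ik_j}$ satisfies $\eta_i=ze^{\pm ik_j}(\sigma-\eta_i)$. Solving
these equations and summing gives $\sigma=1/(1+H)$, where
$$
H(z)=\sum_{j=2}^D\frac{1-z^2}{1+2z\cos k_j+z^2}.
$$
The same holds for $\xi$. Consequently
$$
b=c=\frac z{1+H},\qquad a=d=b-z,\qquad \Delta=z^2-2zb=-z^2\,\frac{1-H}{1+H}.
$$
At a node, $b=(\zeta^2-1)/(2\zeta)$. Writing $t_\zeta=\re\zeta$, we get
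$\cosh\kappa_\zeta=1/|t_\zeta|$.

The function $\cosh N\kappa$ is a polynomial in $\cosh\kappa$ with zeros $\cos\vartheta_m$.
Take its logarithmic derivative, and use the symmetry of these zeros under a change of sign.
This gives
\begin{equation}\label{eq:cheb}
\tanh\kappa_\zeta\,\tanh(N\kappa_\zeta)
=\frac1N\sum_{m=1}^N\frac{1-t_\zeta^2}{1-t_\zeta\cos\vartheta_m},
\end{equation}
which also holds for $t_\zeta=0$.

For $0<\vartheta<\pi$ choose $z\in(-1,1)$ with $\cos\vartheta=2z/(1+z^2)$ and
$\sin\vartheta=(1-z^2)/(1+z^2)$. Then
$H=\sum_j\sin\vartheta/(1+\cos\vartheta\cos k_j)$. Taking real parts in
Equation~\eqref{eq:clark} gives
$$
\sum_\zeta\frac{\mu_\zeta\sin\vartheta}{1-t_\zeta\cos\vartheta}
=\frac{1+\Delta}{1-\Delta}=\frac{\sin\vartheta+H}{1+H\sin\vartheta}.
$$
The same equation gives $\sum_\zeta\mu_\zeta t_\zeta=0$, because $\Delta'(0)=0$. Therefore
$$
\sum_\zeta\mu_\zeta\frac{1-t_\zeta^2}{1-t_\zeta\cos\vartheta}
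=\sum_\zeta\frac{\mu_\zeta}{\cos^2\vartheta}
\Big[1+t_\zeta\cos\vartheta-\frac{\sin^2\vartheta}{1-t_\zeta\cos\vartheta}\Big]
=\frac1{1+H\sin\vartheta},
$$
and the outer equality extends to $\vartheta=\pi/2$ by continuity. With
Equations~\eqref{eq:tanh} and~\eqref{eq:cheb}, this proves Equation~\eqref{eq:wall}.

For $D=2$ the integral in Equation~\eqref{eq:wall} equals
$$
1-\frac{\sin^2\vartheta_m}{\sqrt{(1+\sin^2\vartheta_m)^2-\cos^2\vartheta_m}}
=1-\frac{\sin\vartheta_m}{\sqrt{3+\sin^2\vartheta_m}} .
$$
The average over $m$ is a Riemann sum, and its limit is
$$
1-\frac1\pi\int_0^\pi\frac{\sin\vartheta\,d\vartheta}{\sqrt{4-\cos^2\vartheta}}
=1-\frac2\pi\arcsin\frac12=\frac23 .
$$

For general $D$ the limit is $\frac1\pi\int_0^\pi I(\vartheta)d\vartheta$, where
$I=\mathbb E\big[(1+\sum_jV_j)^{-1}\big]$. The random variables
$V_j=\sin^2\vartheta/(1+\cos\vartheta\cos k_j)$ are independent, lie in $[0,2]$ and have mean
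$\sin\vartheta$. Put $g=(D-1)\sin\vartheta$. Jensen's inequality gives $I\ge1/(1+g)$.
Convexity gives $t^{V_j}\le1-V_j(1-t^2)/2$ for $0<t\le1$, so
$$
I=\int_0^1\mathbb E\big[t^{\sum_jV_j}\big]dt\le\int_0^1e^{-g(1-t^2)/2}dt
\le\min\Big(1,\frac1g+\frac4{g^2}\Big).
$$
For the last bound, split the integrand using $1=t+(1-t)$, and use $1-t^2\ge1-t$ in the
second part. Thus $I=(1+g)^{-1}+O\big((1+g)^{-2}\big)$ uniformly. Averaging over $\vartheta$
gives $2\ln D/(\pi D)+O(1/D)$. \qed

\end{document}
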